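\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\F_q}
\newcommand{\Fm}{\F_{q^m}}
\newcommand{\mS}{\mathcal{S}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\coker}{coker}

\title{Scattered and evasive subspaces of maximum dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for all $q$ and $m>h$ and all sufficiently large $k$, the largest dimension of an $h$-scattered subspace of $\Fm^k$ is $\lfloor km/(h+1)\rfloor$. More generally, we determine the largest dimension of an $(h,t)$-evasive subspace for $t<m$ and large $k$. The proof adapts the rank formula for the free product of $q$-matroids to block triangular matrices over a fixed field. We also give constructions whose thresholds do not depend on $q$. The Blokhuis--Lavrauw bound is attained for odd $km$ whenever $k\geq 6m-3$. For $n\geq 3m(d-1)^3$, an $\Fm$-linear MRD code of length $n$ and minimum distance $d\leq m$ exists if and only if $m$ divides $n(d-1)$.
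\end{abstract}

\maketitle

\section{Introduction}

Scattered subspaces were introduced by Blokhuis and Lavrauw \cite{BL}, and have since been studied for their links to blocking sets, two-weight codes and rank-metric codes. An $\Fq$-subspace $\mS$ that spans $\Fm^k$ is \emph{$(h,t)$-evasive} if it meets every $h$-dimensional $\Fm$-subspace in $\Fq$-dimension at most $t$. It is \emph{$h$-scattered} if $t=h$, and \emph{scattered} if $t=h=1$. For $1\leq h\leq t<m$ and $h<k$, such a space satisfies
\begin{equation}\label{eq:bound}
\dim_{\Fq}(\mS)\leq\left\lfloor \frac{km(t+1-h)}{t+1}\right\rfloor .
\end{equation}
This bound comes from \cite{BL} for scattered spaces, from \cite{CMPZ21} for $h$-scattered spaces, and from \cite{BCMT} in general. The basic problem of the subject is to decide when it is attained. For $t=h$, the problem contains the existence question for $\Fm$-linear \emph{maximum rank distance (MRD) codes} of length greater than $m$; see \cite{MNT,ZZ}.

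For scattered spaces, the bound is attained whenever $km$ is even \cite{BBL,BGMP,BL,CMPZ17}. For odd $km$ it is attained when $m=3$, and when $m=5$ for infinitely many $q$ \cite{BCMT,LLMT}. For larger odd $m$, the constructions and counting arguments known to us \cite{BL,GRSZ,LLMT} fall short of it by about $m/2$, however large $k$ is. For $h\geq2$, spaces of dimension $km/(h+1)$ were constructed in \cite{CMPZ21} when $h+1$ divides $k$ and, by Delsarte duality (see also \cite{BPZ}), when $h=m-3$. The first case not covered by these results is $h=2$, $m=6$. It was treated in \cite{BGM} for $k\neq5$ and $q$ an odd power of~$2$.

The free product of $q$-matroids was introduced by Alfarano, Byrne and Fulcher \cite{ABF}, following work of Crapo and Schmitt on matroids \cite{CS}. It is the freest $q$-matroid with a given restriction $M_1$ and a given complementary contraction $M_2$. Its rank function has the form $r_1+r_2+\min\{\lambda_1,\nu_2\}$, so the rank-lack $\lambda_1$ of the first factor absorbs as much as possible of the nullity $\nu_2$ of the second. It is shown in \cite{ABF} that a representation of the free product may be taken block upper triangular, and that over a given field a suitable corner block need not exist.

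In this paper we apply this absorption to the problem above. We replace the subspaces of the ground space, whose number grows with its dimension, by a fixed finite list of \emph{patterns} of linear dependence. For these, we show that a single corner block over $\Fm$ realises the rank formula of the free product. We deduce that \eqref{eq:bound} is attained for all $q,m,h,t$ as above, once $k$ is large in terms of $q$ and $m$ (Theorem~\ref{thm:main}). This determines the largest dimension of an $\Fm$-linear rank-metric code of given minimum distance for all large lengths. Some hypothesis on $k$ is necessary in Theorem~\ref{thm:main}, and we do not settle the problem for small $k$.

We also give two constructions of $h$-scattered spaces attaining \eqref{eq:bound} for which the threshold is independent of $q$. The first applies when $h+1$ and $m$ are coprime and $k\geq 2m(h+1)^2$ (Theorem~\ref{thm:coprime}). It settles the odd case of the problem of Blokhuis and Lavrauw for $k\geq6m-3$. The second applies when $h+1$ divides $km$, which is the case of MRD codes, and needs only $k\geq3(h+1)^4$ (Theorem~\ref{thm:divisible}). A variant of it settles the case $h=2$, $m=6$ for all $q$ and $k$.

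Section~\ref{sec:background} collects notation and standard facts. In Section~\ref{sec:product}, we introduce patterns and prove the rank formula. In Section~\ref{sec:evasive}, we prove the main theorem. Section~\ref{sec:uniform} contains the two constructions, and Section~\ref{sec:open} lists some questions that remain.

\section{Background}\label{sec:background}

In this section we fix our notation and recall the facts on $q$-systems that we need. Throughout, $K=\Fm$. We allow matrices with no rows or no columns. For an $\Fq$-subspace $W\leq\Fq^n$, we write $W_K$ for its $K$-span in $K^n$.

\begin{definition}
Let $G\in K^{k\times n}$ and $W\leq\Fq^n$. The \textbf{rank} and the \textbf{nullity} of $W$ are
$$r_G(W):=\dim_K(GW_K),\qquad \nu_G(W):=\dim_K(\ker G\cap W_K)=\dim(W)-r_G(W).$$
Thus $r_G$ is the rank function of the $q$-matroid represented by $G$; see \cite{JP}. We write $\mS_G$ for the $\Fq$-span of the columns of $G$.
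\end{definition}

\begin{definition}
An $[n,k]_{q^m/q}$ \textbf{system} is an $n$-dimensional $\Fq$-subspace $\mS\leq K^k$ whose $K$-span is $K^k$. It is \textbf{$(h,t)$-evasive} if $\dim_{\Fq}(\mS\cap H)\leq t$ for every $h$-dimensional $K$-subspace $H\leq K^k$, and \textbf{$h$-scattered} if it is $(h,h)$-evasive.
\end{definition}

We will often use the following property of Moore matrices. Negative powers of $q$ in an exponent refer to the inverse of the Frobenius automorphism.

\begin{lemma}[{\cite[Lemma 3.51]{LN}}]\label{lem:moore}
Let $\alpha_1,\dots,\alpha_e\in K$ be linearly independent over $\Fq$, and let $J$ be a finite set of consecutive integers. Then the matrix $(\alpha_s^{q^j})_{1\leq s\leq e,\,j\in J}$ has rank $\min\{e,|J|\}$.
\end{lemma}

The first part of the next lemma is the bound \eqref{eq:bound}. We include a proof for completeness.

\begin{lemma}\label{lem:bound}
Let $1\leq h\leq t<m$ and $h<k$, and set $\mu=(t+1-h)/(t+1)$.
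\begin{enumerate}
\item Every $(h,t)$-evasive $[n,k]_{q^m/q}$ system satisfies $n\leq\mu km$.
\item Let $n=\lfloor\mu km\rfloor$ and let $G\in K^{k\times n}$ have $\Fq$-independent columns. If $r_G(W)>h$ for every $W$ of dimension $t+1$, then $\mS_G$ is an $(h,t)$-evasive $[n,k]_{q^m/q}$ system.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let the columns of $G$ be a basis of the system, and suppose that $n>\mu km$. Let $A$ be a $(t+1)\times(t+1-h)$ Moore matrix on $\Fq$-independent elements. By comparing $\Fq$-dimensions, we find a non-zero $Y\in\Fq^{n\times(t+1)}$ with $GYA=0$. Let $W$ be the column space of $Y$. By Lemma~\ref{lem:moore}, we have $\nu_G(W)\geq\rk(YA)=\min\{\dim(W),t+1-h\}$. Since $r_G(W)>0$, it follows that $\nu_G(W)\geq t+1-h$, and so $r_G(W)\leq h$. We enlarge $W$, one dimension at a time, until its rank is $h$. The nullity does not decrease, so the resulting space has dimension at least $t+1$, a contradiction.

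(2) We only need to show that the $K$-span of $\mS_G$ has dimension $k'=k$. We have $n\geq(t+1-h)(h+1)\geq t+1$, so $k'>h$, and (1) gives $n\leq\mu k'm$. Since $\mu m\geq1$, this forces $k'=k$.
\end{proof}

The \textbf{rank weight} of a vector in $K^n$ is the dimension of the $\Fq$-span of its entries. It is at most $\delta$ if and only if the vector lies in $W_K$ for some $W\leq\Fq^n$ of dimension at most $\delta$. A \textbf{code} is a $K$-subspace $C\leq K^n$, and its \textbf{minimum distance} $d$ is the least rank weight of a non-zero element. For $n\geq m$, the Singleton bound \cite{Del} states that $m\dim_K(C)\leq n(m-d+1)$, and $C$ is an \textbf{MRD code} if equality holds.

\begin{definition}
A matrix $G$ over $K$ is \textbf{$\delta$-independent} if $\ker G$ contains no non-zero vector of rank weight at most $\delta$. Equivalently, $\nu_G(W)=0$ whenever $\dim(W)\leq\delta$.
\end{definition}

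\begin{example}\label{ex:gabidulin}
Let $\beta_1,\dots,\beta_m$ be an $\Fq$-basis of $K$ and let $J$ be a set of $\delta\leq m$ consecutive integers. By Lemma~\ref{lem:moore}, the $\delta\times m$ matrix $(\beta_i^{q^j})_{j\in J,\,1\leq i\leq m}$ is $\delta$-independent. It represents the uniform $q$-matroid of rank $\delta$, and its kernel is a Gabidulin code \cite{Del,Gab}.
\end{example}

\begin{lemma}\label{lem:padding}
Let $2\leq\delta\leq m$, and suppose that there is a $\delta$-independent matrix of size $k'\times\lfloor k'm/\delta\rfloor$, where $k'\geq\delta$. Then $K^k$ contains a $(\delta-1)$-scattered system of dim$\lfloor km/\delta\rfloor$ for every $k\geq k'$ with $k\equiv k'\pmod\delta$.
\end{lemma}
\begin{proof}
A block diagonal matrix with $\delta$-independent blocks is $\delta$-independent. Add $(k-k')/\delta$ diagonal blocks from Example~\ref{ex:gabidulin} and apply Lemma~\ref{lem:bound}(2).
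\end{proof}

\section{Free products with respect to patterns}\label{sec:product}

In this section, we prove a version of the rank formula of \cite{ABF} that holds over the fixed field $K$. We fix a rational number $\mu$ with $0<\mu<1$.

\subsection{Patterns}

A pattern records the linear dependencies in a minimal subspace whose nullity is $\mu$ times its dimension. The definition is a form of slope stability, and Lemmas~\ref{lem:schur} and~\ref{lem:independent} adapt standard arguments on stable representations; see \cite{King}.

\begin{definition}
A \textbf{pattern} of \textbf{length} $e\geq1$ is a matrix $A\in K^{e\times\mu e}$ of rank $\mu e$ whose column space $C_A\leq K^e$ satisfies
\begin{equation}\label{eq:stable}
\dim_K(C_A\cap P_K)<\mu\dim(P)\quad\text{for every subspace }0\neq P\lneq\Fq^e.
\end{equation}
Two patterns $A,A'$ of length $e$ are \textbf{equivalent} if $ZC_A=C_{A'}$ for some $Z\in\GL(e,\Fq)$. We write
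$$D_A:=\{Z\in\Fq^{e\times e}:ZC_A\subseteq C_A\}.$$
\end{definition}

\begin{lemma}\label{lem:schur}
Let $A$ be a pattern of length $e$.
\begin{enumerate}
\item If $Y\in\Fq^{n\times e}$ and $0<\rk(Y)<e$, then $\rk(YA)>\mu\rk(Y)$.
\item The $\Fq$-algebra $D_A$ is a division ring.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $P\leq\Fq^e$ be the kernel of $Y$. Then $\rk(YA)=\mu e-\dim_K(C_A\cap P_K)$, and (1) follows from \eqref{eq:stable}. Suppose now that $Z\in D_A$ is non-zero and singular, with image $P$. Then $\mu\dim(P)<\rk(ZA)\leq\dim_K(C_A\cap P_K)$, which contradicts \eqref{eq:stable}. So the finite ring $D_A$ has no zero divisors.
\end{proof}

\begin{notation}
For $G\in K^{k\times n}$ and a pattern $A$ of length $e$, consider the $\Fq$-linear map
$$\Phi_A^G:\Fq^{n\times e}\longrightarrow K^{k\times\mu e},\qquad Y\longmapsto GYA.$$
The \textbf{rank} $r_A(G)$, the \textbf{nullity} $\nu_A(G)$ and the \textbf{rank-lack} $\lambda_A(G)$ are the $\Fq$-dimensions of its image, kernel and cokernel, respectively.
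\end{notation}

For $Z\in D_A$ there is a unique matrix $\widetilde Z$ over $K$ with $ZA=A\widetilde Z$, and $Z\mapsto\widetilde Z$ is a homomorphism of $\Fq$-algebras. We let $Z$ act by right multiplication by $Z$ on the domain of $\Phi_A^G$, and by $\widetilde Z$ on its codomain. Then $\Phi_A^G$ is $D_A$-linear, so its kernel and cokernel are vector spaces over $D_A$.

\begin{definition}
A matrix $G$ is \textbf{$T$-sparse} if $\nu_G(W)\leq\mu\dim(W)$ whenever $\dim(W)\leq T$.
\end{definition}

The next lemma shows that, in a sparse matrix, the occurrences of different patterns do not interfere with each other.

\begin{lemma}\label{lem:independent}
Let $A_1,\dots,A_s$ be pairwise inequivalent patterns of lengths $e_1,\dots,e_s$. Let $G$ be $T$-sparse, where $T\geq\sum_i e_i\nu_{A_i}(G)$. For each $i$, choose a $D_{A_i}$-basis of $\ker\Phi_{A_i}^G$. Then the columns of all the chosen matrices, taken together, are linearly independent over $\Fq$.
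\end{lemma}
\begin{proof}
Suppose not, and let $Y_1,\dots,Y_p$ be a minimal subfamily of the chosen matrices whose columns are dependent. Let $d_j$ be the length, and $C_j$ the column space, of the pattern for which $Y_j$ was chosen. Set $Y=(Y_1|\cdots|Y_p)$ and $C=C_1\oplus\cdots\oplus C_p$. Let $P\neq0$ and $W$ be the kernel and the image of $Y$ over $\Fq$. We have $\dim(W)\leq T$ and $YC\subseteq\ker G\cap W_K$. Hence
\begin{equation}\label{eq:dense}
\dim_K(C\cap P_K)=\dim_K(C)-\dim_K(YC)\geq\mu\sum_j d_j-\mu\dim(W)=\mu\dim(P).
\end{equation}
By minimality, each coordinate projection $\pi_j:P\to\Fq^{d_j}$ is injective. Its $K$-linear extension embeds $C\cap P_K$ in $C_j\cap(\pi_jP)_K$. Comparing \eqref{eq:stable} and \eqref{eq:dense}, we see that $\pi_j$ is bijective and maps $C\cap P_K$ onto $C_j$. Thus $Z_j:=\pi_j\pi_1^{-1}$ is invertible and $Z_jC_1=C_j$. It follows that all the $Y_j$ were chosen for the same pattern $A$, and that $Z_j\in D_A$. By the definition of $P$ we have $\sum_jY_jZ_j=0$, which contradicts the independence of the $Y_j$ over $D_A$.
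\end{proof}

\subsection{The rank formula}

For $G_1\in K^{k_1\times n_1}$, $G_2\in K^{k_2\times n_2}$ and $X\in K^{k_1\times n_2}$, we follow the notation of \cite{ABF} and write
$$G_1\square_XG_2:=\begin{pmatrix}G_1&X\\0&G_2\end{pmatrix}.$$

\begin{theorem}\label{thm:free}
Let $A_1,\dots,A_s$ be pairwise inequivalent patterns of lengths $e_1,\dots,e_s$. Let $G_1$ be arbitrary and let $G_2$ be $T$-sparse, where $T\geq\sum_ie_i\nu_{A_i}(G_2)$. Then there exists $X\in K^{k_1\times n_2}$ such that, for every $A\in\{A_1,\dots,A_s\}$,
$$r_A(G_1\square_XG_2)=r_A(G_1)+r_A(G_2)+\min\{\lambda_A(G_1),\nu_A(G_2)\}.$$
In particular, $\nu_A(G_1\square_XG_2)=0$ if $\nu_A(G_1)=0$ and $\lambda_A(G_1)\geq\nu_A(G_2)$.
\end{theorem}
\begin{proof}
For any $X$ and any pattern $A$, define the $D_A$-linear map
$$\partial_{A,X}:\ker\Phi_A^{G_2}\longrightarrow\coker\Phi_A^{G_1},\qquad Y\longmapsto XYA+\operatorname{im}\Phi_A^{G_1}.$$
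The image of $\Phi_A^{G_1\square_XG_2}$ consists of the pairs $(G_1Y'A+XYA,\;G_2YA)$. By projecting onto the second component, we obtain
$$r_A(G_1\square_XG_2)=r_A(G_1)+r_A(G_2)+\rk_{\Fq}(\partial_{A,X}).$$

For each $i$, let $\{Y_{ij}\}_j$ be a $D_{A_i}$-basis of $\ker\Phi_{A_i}^{G_2}$. We view $X$ as an $\Fq$-linear map $\Fq^{n_2}\to K^{k_1}$. By Lemma~\ref{lem:independent}, we can choose $X$ so that all the matrices $XY_{ij}$ take arbitrary prescribed values. As $A_i$ has full column rank, the same is true of the matrices $XY_{ij}A_i$. Therefore $(\partial_{A_i,X})_i$ can be any prescribed tuple of $D_{A_i}$-linear maps. We choose each of them to be injective or surjective, and the formula follows. Under the hypotheses of the last statement, it gives $r_A(G_1\square_XG_2)=(n_1+n_2)e$, where $e$ is the length of $A$.
\end{proof}

\section{Evasive subspaces of maximum dimension}\label{sec:evasive}

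In this section we show that \eqref{eq:bound} is attained for large $k$. We fix $q$ and $1\leq h\leq t<m$, and we set $\mu=(t+1-h)/(t+1)$. Let $A_1,\dots,A_s$ represent the finitely many equivalence classes of patterns of length at most $t+1$, and let $e_i$ be the length of $A_i$.

Our second factor will have a few rows too few to be evasive. The following lemma shows that it can be chosen with the least possible nullity for every pattern.

\begin{lemma}\label{lem:random}
Fix $T\geq1$ and $x_0\geq0$ with $q^{x_0}\geq4s$. Let $k$ be sufficiently large, and let $n$ be such that $x:=n-\mu km$ lies in $[x_0,x_0+1]$. Then there is a $T$-sparse matrix $G\in K^{k\times n}$ with $\nu_{A_i}(G)=e_ix$ for all $i$.
\end{lemma}
\begin{proof}
Choose $G$ uniformly at random. For a fixed matrix $B$ over $K$ with $n$ rows, the probability that $GB=0$ is $q^{-km\rk(B)}$. Note also that, for integers $\rho$ and $w$, the inequality $\rho>\mu w$ implies $\rho\geq\mu w+1/(t+1)$.

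If $G$ is not $T$-sparse, then there are integers $\mu w<\rho\leq w\leq T$ and matrices $Y\in\Fq^{n\times w}$, $B\in K^{w\times\rho}$ of full column rank with $GYB=0$. The probability of this event is at most
$$\sum_{w,\rho}q^{nw+mw\rho-km\rho}\leq T^2q^{xT+mT^2-km/(t+1)},$$
which is less than $1/2$ for large $k$.

Now let $A=A_i$ and $e=e_i$. There are at most $q^{(n+e)w}$ matrices $Y\in\Fq^{n\times e}$ of rank $w$. We split the expected size of $\ker\Phi_A^G$ according to this rank. By Lemma~\ref{lem:schur}(1), it equals
$$\sum_Yq^{-km\rk(YA)}\leq1+\sum_{w=1}^{e-1}q^{(x+e)w-km/(t+1)}+q^{ex}\leq q^{ex}+2$$
for large $k$. On the other hand, $ex=ne-km\mu e$ is an integer and $\nu_A(G)\geq ex$ for every $G$. So $|\ker\Phi_A^G|-q^{ex}$ is non-negative, has mean at most $2$, and is at least $q^{ex}$ whenever it is non-zero. By Markov's inequality, the probability that $\nu_A(G)\neq ex$ is at most $2q^{-ex}\leq1/(2s)$. The result follows from the union bound.
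\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
For all $q$ and $m$ there is an integer $k_0$ with the following property. If $1\leq h\leq t<m$ and $k\geq k_0$, then the largest dimension of an $(h,t)$-evasive system in $\Fm^k$ is
$$\left\lfloor\frac{km(t+1-h)}{t+1}\right\rfloor.$$
In particular, the largest dimension of an $h$-scattered system is $\lfloor km/(h+1)\rfloor$.
\end{theorem}
\begin{proof}
There are finitely many pairs $(h,t)$, so we may fix one. The upper bound is Lemma~\ref{lem:bound}(1). Choose an integer $k_1\geq1$ such that $x_0:=\mu k_1m-1$ satisfies $q^{x_0}\geq4s$, and set $T=(s+1)(t+1)^2k_1m$. These numbers do not depend on $k$. Let $n=\lfloor\mu km\rfloor$ and $k_2=k-k_1$. Then $x:=n-\mu k_2m$ lies in $[x_0,x_0+1]$. For large $k$, Lemma~\ref{lem:random} gives a $T$-sparse matrix $G_2\in K^{k_2\times n}$ with $\nu_{A_i}(G_2)=e_ix$ for all $i$. Note that $\sum_ie_i\nu_{A_i}(G_2)\leq T$.

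Let $G_1$ be the matrix with $k_1$ rows and no columns. Then
$$\nu_{A_i}(G_1)=0\quad\text{and}\quad\lambda_{A_i}(G_1)=e_i\mu k_1m\geq\nu_{A_i}(G_2).$$
By Theorem~\ref{thm:free}, there is a $k\times n$ matrix $G=G_1\square_XG_2$ with $\nu_{A_i}(G)=0$ for all $i$. It is $T$-sparse, because $\ker G\subseteq\ker G_2$. We claim that
\begin{equation}\label{eq:strict}
\nu_G(W)<\mu\dim(W)\quad\text{whenever }1\leq\dim(W)\leq t+1.
\end{equation}
Otherwise, let $W$ be a counterexample of least dimension $e$. By sparsity, $\nu_G(W)=\mu e$. Let the columns of $Y$ be a basis of $W$, and let the columns of $A$ be a basis of $\ker(GY)\leq K^e$. For $P\leq\Fq^e$ we have $\dim_K(C_A\cap P_K)=\nu_G(YP)$, so $A$ is a pattern by the minimality of $e$. Hence $C_A=ZC_{A_i}$ for some $i$ and some $Z\in\GL(e,\Fq)$. Then $YZ$ is a non-zero element of $\ker\Phi_{A_i}^G$, a contradiction.

For $\dim(W)=1$, the inequality \eqref{eq:strict} shows that the columns of $G$ are $\Fq$-independent. For $\dim(W)=t+1$, it gives $r_G(W)>h$. We conclude by Lemma~\ref{lem:bound}(2).
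\end{proof}

\begin{remark}\label{rem:threshold}
Since $s\leq mq^{m^3}$, the proof gives $k_0=q^{O(m^3)}$. The statement is false without a hypothesis on $k$. For instance, an $n$-dimensional $\Fq$-subspace of $K^2$ meets every one-dimensional $K$-subspace in dimension at least $n-m$. So a $(1,2)$-evasive system in $K^2$ has dimension at most $m+2$, which is less than $\lfloor4m/3\rfloor$ for $m\geq9$.
\end{remark}

In terms of codes, we obtain the following.

\begin{corollary}\label{cor:codes}
Let $3\leq d\leq m$ and let $n$ be sufficiently large in terms of $q$ and $m$. The largest dimension of a code in $\Fm^n$ with minimum distance at least $d$ is $\lfloor n(m-d+1)/m\rfloor$.
\end{corollary}
\begin{proof}
The upper bound is the Singleton bound. Let $k=\lceil n(d-1)/m\rceil$. By Theorem~\ref{thm:main}, $K^k$ contains a $(d-2)$-scattered system of dimension at least $n$. Take $n$ linearly independent elements of it as the columns of $G$. Every subspace of dimension $d-1$ has nullity zero, so $G$ is $(d-1)$-independent. Its kernel has dimension at least $n-k=\lfloor n(m-d+1)/m\rfloor$.
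\end{proof}

\section{Constructions that are uniform in $q$}\label{sec:uniform}

In this section we restrict to $h$-scattered systems and obtain much smaller thresholds. We write $\delta=h+1$, and we assume throughout that $2\leq\delta\leq m$.

\subsection{The coprime case}

Our first construction is an iterated triangular product. The first factor has no columns and the last has no rows. Between them we place copies of the matrix of Example~\ref{ex:gabidulin}. Their role is to let $K$-linear equations apply a field automorphism to vectors of small rank weight. In this way we can imitate the parity checks of a code that is only $\Fq$-linear.

\begin{notation}
Fix an $\Fq$-basis $\beta_1,\dots,\beta_m$ of $K$. For $y\in K^m$, $0\leq j\leq\delta$ and $z\in K$, let
$$s_j(y):=\sum_{i=1}^m\beta_i^{q^{-j}}y_i,\qquad\tau(z):=(-1)^{\delta+1}z^{q^\delta}.$$
We apply $s_j$ to matrices row by row, and $\tau$ to vectors entry by entry. Let $\Lambda\leq K$ be an $\Fq$-subspace with basis $\alpha_1,\dots,\alpha_\delta$, and let $\Delta=\det(\alpha_s^{q^j})_{1\leq s\leq\delta,\,0\leq j<\delta}$. We call $\Lambda$ \textbf{normalised} if $\Delta^{q-1}=1$. This does not depend on the basis.
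\end{notation}

The second part of the next lemma is a special case of the key equation used to decode Gabidulin codes \cite{Gab}.

\begin{lemma}\label{lem:key}
Let $\Lambda\leq K$ be an $\Fq$-subspace of dimension $\delta$.
\begin{enumerate}
\item If $\gcd(\delta,m)=1$, then $\xi\Lambda$ is normalised for some $\xi\in K^*$.
\item If $\Lambda$ is normalised, $y\in\Lambda^m$ and $s_1(y)=\cdots=s_{\delta-1}(y)=0$, then $s_0(y)=\tau(s_\delta(y))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Replacing $\Lambda$ by $\xi\Lambda$ multiplies $\Delta^{q-1}$ by $\xi^{q^\delta-1}$. Since $\gcd(q^\delta-1,q^m-1)=q-1$, every $(q-1)$-th power in $K^*$ is of this form.

(2) Expand the Moore determinant of $\alpha_1,\dots,\alpha_\delta,z$ along its last row and divide by $\Delta$. We obtain a polynomial $P(z)=\sum_{j=0}^\delta c_jz^{q^j}$ that vanishes on $\Lambda$, with $c_\delta=1$ and $c_0=(-1)^\delta\Delta^{q-1}=(-1)^\delta$. Therefore
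\[0=\sum_i\beta_iP(y_i)=\sum_{j=0}^\delta c_js_j(y)^{q^j}=(-1)^\delta s_0(y)+s_\delta(y)^{q^\delta}.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:coprime}
Let $1\leq h<m$ with $\gcd(h+1,m)=1$, and let $k\geq(2h+1)((h+1)m-h)$. Then, for every $q$, there is an $h$-scattered system of dimension $\lfloor km/(h+1)\rfloor$ in $\Fm^k$.
\end{theorem}
\begin{proof}
Choose $\rho\equiv k\pmod\delta$ with $\delta\leq\rho<2\delta$, and let $b=\lfloor\rho m/\delta\rfloor$. As $\delta<m\leq b$, there is an $\Fq$-subspace of $\Fq^{m\times b}$ of codimension $b\delta$ whose non-zero elements all have rank greater than $\delta$ \cite{Del}. We identify $\Fq^{m\times b}$ with $K^b$. Since $b\delta\leq\rho m$, this subspace is the kernel of an $\Fq$-linear map $H:K^b\to K^\rho$. Every $\Fq$-linear map $K\to K$ is a $K$-linear combination of the automorphisms of $K$ over $\Fq$, and these are the powers of $z\mapsto z^{q^\delta}$. Hence there are $H_0,\dots,H_{m-1}\in K^{\rho\times b}$ such that
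$$H(x)=\sum_{j=0}^{m-1}\tau^j(H_jx)\quad\text{for all }x\in K^b.$$

Consider the following $K$-linear equations in the unknowns $Y_1,\dots,Y_{m-1}\in K^{\rho\times m}$ and $x\in K^b$, where $Y_m:=0$ and $1\leq j\leq m-1$:
\begin{gather}
s_0(Y_1)+H_0x=0,\label{eq:first}\\
s_1(Y_j)=\cdots=s_{\delta-1}(Y_j)=0,\qquad s_\delta(Y_j)=s_0(Y_{j+1})+H_jx.\label{eq:chain}
\end{gather}
Let $G$ be their coefficient matrix. It has $k'=\rho+(m-1)\rho\delta$ rows and $b+(m-1)\rho m=\lfloor k'm/\delta\rfloor$ columns. We have $k'\leq k$ and $k'\equiv k\pmod\delta$. By Lemma~\ref{lem:padding}, it suffices to prove that $G$ is $\delta$-independent.

Take a solution all of whose entries lie in an $\Fq$-subspace $\Lambda$ of dimension $\delta$. After multiplying the solution by a scalar, we may assume that $\Lambda$ is normalised. By Lemma~\ref{lem:key}(2) and \eqref{eq:chain},
$$s_0(Y_j)=\tau\big(s_0(Y_{j+1})+H_jx\big)\quad\text{for }1\leq j\leq m-1.$$
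Thus $s_0(Y_1)=\sum_{j\geq1}\tau^j(H_jx)$, and \eqref{eq:first} becomes $H(x)=0$. As $x$ has rank weight at most $\delta$, we get $x=0$. If now $Y_{j+1}=0$, then $s_1,\dots,s_\delta$ all vanish on $Y_j$, so $Y_j=0$ by Example~\ref{ex:gabidulin}. By descending induction, the solution is zero.
\end{proof}

For $h=1$ this gives the odd case of the problem of Blokhuis and Lavrauw.

\begin{corollary}\label{cor:odd}
Let $m\geq3$ and $k\geq6m-3$ be odd. Then, for every $q$, the largest dimension of a scattered subspace of $\Fm^k$ is $(km-1)/2$.
\end{corollary}

\subsection{The divisible case}

When $\delta$ divides $km$, we use a semilinear map with no invariant subspaces. The idea that a relation of small degree cannot hold in a large simple module over a skew polynomial ring underlies the MRD codes of Sheekey \cite{She}. Related norm conditions appear in the scattered subspaces of \cite{BGMP}. We first recall that such modules exist.

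\begin{lemma}\label{lem:simple}
Let $E$ be a finite extension of $\Fq$ and let $b\geq1$. There is an $E$-vector space $U$ of dimension $b$ with an additive bijection $f:U\to U$ such that $f(\eta u)=\eta^qf(u)$ for all $\eta\in E$, $u\in U$, and such that $0$ and $U$ are the only $f$-invariant $E$-subspaces. In particular, $u,f(u),\dots,f^{b-1}(u)$ are linearly independent over $E$ for every $u\neq0$.
\end{lemma}
\begin{proof}
Let $\varepsilon=[E:\Fq]$ and $U=E\otimes_{\Fq}\F_{q^b}$, and let $\varphi$ be the ring automorphism $\eta\otimes z\mapsto\eta^q\otimes z$. The ring $U$ is a product of fields. They are permuted transitively by $\varphi$, since its fixed ring is the field $\F_{q^b}$. Let $\theta$ generate $\F_{q^b}^*$. As norms of finite fields are surjective, there is a unit $w\in U$, equal to $1$ in all factors but one, with $w\varphi(w)\cdots\varphi^{\varepsilon-1}(w)=\theta$. Set $f(u)=w\varphi(u)$. Then $f^\varepsilon$ is multiplication by $\theta$, so an $f$-invariant $E$-subspace is an ideal of $U$. It is therefore also $\varphi$-invariant, and so equals $0$ or $U$.
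\end{proof}

\begin{notation}\label{not:divisible}
Let $c=\gcd(\delta,m)$ and write $\delta=ac$, $m=gc$. Set
$$\ell=2c\delta+1,\qquad N=(\delta-1)^2,\qquad E=\F_{q^{g\ell}},\qquad L=\F_{q^{m\ell}},$$
so that $[L:E]=c$ and $[L:K]=\ell$. Let $v=(v_{l,j})$ be a family of elements of $L$, where $1\leq l\leq a$ and $0\leq j<\delta$, and let $\alpha\in K^\delta$. We define a matrix $B(v,\alpha)$ over $L$. Its rows are indexed by the triples $(l,i,p)$ with $1\leq l\leq a$, $0\leq i<c$ and $0\leq p\leq N$. Its columns are indexed by the pairs $(p',s)$ with $0\leq p'\leq\delta(\delta-1)$ and $1\leq s\leq\delta$. Row $(l,i,p)$ has the entry
$$(\alpha_sv_{l,j})^{q^{p+g\ell i}}\quad\text{in column }(p+j,s),\text{ for }0\leq j<\delta,$$
and zeros elsewhere. The number of columns exceeds the number of rows by $\delta(\delta-1)$.
\end{notation}

\begin{lemma}\label{lem:generic}
There exists $v$ such that $B(v,\alpha)$ has full row rank for every $\alpha\in K^\delta$ with $\Fq$-independent entries.
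\end{lemma}
\begin{proof}
Fix $\alpha$, and replace each power $v_{l,j}^{q^{p+g\ell i}}$ by an indeterminate $z_{l,i,p,j}$. For each $i$, the vectors $\alpha^{q^{g\ell i-j}}$ with $0\leq j<\delta$ form a basis of $K^\delta$, by Lemma~\ref{lem:moore}. So we can choose indices $j(l,i)$, one after another, such that the $\delta$ vectors $\alpha^{q^{g\ell i-j(l,i)}}$ are linearly independent. Set $z_{l,i,p,j}=1$ if $j=j(l,i)$, and $z_{l,i,p,j}=0$ otherwise. Row $(l,i,p)$ is then supported on the block of columns with $p'=p+j(l,i)$, where it equals $(\alpha^{q^{g\ell i-j(l,i)}})^{q^{p'}}$. Rows supported on the same block have distinct pairs $(l,i)$. Hence the rows are linearly independent, and some maximal minor is a non-zero polynomial in the indeterminates.

Each monomial of this minor contains one indeterminate from each row, so it is squarefree. Since $N<g\ell$, distinct pairs $(i,p)$ give distinct integers $p+g\ell i$. So, when we substitute back, distinct monomials remain distinct. We obtain a non-zero polynomial in the $v_{l,j}$ of total degree
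$$a\sum_{i,p}q^{p+g\ell i}<aq^{N+1+g\ell(c-1)}\leq q^{\delta^2-g\ell}\,|L|,$$
where we used $a\leq q^{a-1}$ and $N+a\leq\delta^2$. A non-zero polynomial of total degree $D$ over $L$ vanishes on at most a proportion $D/|L|$ of all points \cite[Theorem 6.13]{LN}. As $g\ell>2m\delta\geq m\delta+\delta^2$, the proportion of families $v$ that fail for $\alpha$ is less than $q^{-m\delta}$. There are at most $q^{m\delta}$ choices of $\alpha$, and the result follows.
\end{proof}

\begin{theorem}\label{thm:divisible}
Let $1\leq h<m$ and $k\geq3(h+1)^4$, and suppose that $h+1$ divides $km$. Then, for every $q$, there is an $h$-scattered system of dimension $km/(h+1)$ in $\Fm^k$.
\end{theorem}
\begin{proof}
We use Notation~\ref{not:divisible}. The divisibility hypothesis means that $a$ divides $k$. Choose $b\equiv k/a\pmod c$ with $\delta(\delta-1)<b\leq\delta^2$, and set $k'=a\ell b$. Then $k'\equiv k\pmod\delta$ and $k'\leq(2\delta^2+a)\delta^2\leq k$. Take $U$ and $f$ from Lemma~\ref{lem:simple} and $v$ from Lemma~\ref{lem:generic}. Define the $\Fq$-linear map
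$$\Gamma:U\longrightarrow V:=(L\otimes_EU)^a,\qquad u\longmapsto\Big(\sum_{j=0}^{\delta-1}v_{l,j}\otimes f^j(u)\Big)_{1\leq l\leq a}.$$
We have $\dim_K(V)=k'$ and $\dim_{\Fq}(U)=g\ell b=k'm/\delta$. Let $G$ be the matrix of $\Gamma$ with respect to an $\Fq$-basis of $U$ and a $K$-basis of $V$. By Lemma~\ref{lem:padding}, it suffices to prove that $G$ is $\delta$-independent.

Suppose not. Then $\sum_{s=1}^\delta\alpha_s\Gamma(u_s)=0$ for some $\Fq$-independent $\alpha_1,\dots,\alpha_\delta\in K$ and some $u_1,\dots,u_\delta\in U$ that are not all zero. For all $i,p\geq0$, the rule $y\otimes u\mapsto y^{q^{p+g\ell i}}\otimes f^p(u)$ defines an additive map on $L\otimes_EU$, because $\eta^{q^{g\ell}}=\eta$ for $\eta\in E$. We apply it to the $l$-th component of the relation and get
$$\sum_{s,j}(\alpha_sv_{l,j})^{q^{p+g\ell i}}\otimes f^{p+j}(u_s)=0.$$
So every row of $B(v,\alpha)$ is an $L$-linear relation among the vectors $1\otimes f^{p'}(u_s)$, where $0\leq p'\leq\delta(\delta-1)$ and $1\leq s\leq\delta$. As the rows are independent, these vectors span a space of dimension at most $\delta(\delta-1)$ over $L$. But $b>\delta(\delta-1)$, so by Lemma~\ref{lem:simple} any non-zero $u_s$ contributes $\delta(\delta-1)+1$ independent vectors. This is a contradiction.
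\end{proof}

\begin{corollary}\label{cor:mrd}
Let $2\leq d\leq m$ and $n\geq3m(d-1)^3$. There is an $\Fm$-linear MRD code of length $n$ and minimum distance $d$ if and only if $m$ divides $n(d-1)$.
\end{corollary}
\begin{proof}
The condition is necessary, since the dimension $n(m-d+1)/m$ is an integer. Conversely, let $k=n(d-1)/m$. There is a $(d-1)$-independent $k\times n$ matrix, by Theorem~\ref{thm:divisible} if $d\geq3$, and by taking diagonal blocks from Example~\ref{ex:gabidulin} if $d=2$. Its kernel has dimension at least $n-k$ and minimum distance at least $d$. The Singleton bound forces equality in both.
\end{proof}

For small parameters, the family $v$ can be replaced by a simpler one. We illustrate this in the case studied in \cite{BGM}, where no restriction on $k$ or $q$ remains.

\begin{proposition}\label{prop:six}
For every $q$ and every $k\geq3$, there is a $2$-scattered system of dimension $2k$ in $\F_{q^6}^k$.
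\end{proposition}
\begin{proof}
For $k=3$ we use Example~\ref{ex:gabidulin}. Let $k\geq4$, $E=\F_{q^2}$ and $\omega\in K\setminus E$, and take $U$ and $f$ from Lemma~\ref{lem:simple} with $b=k$. Define $\Gamma:U\to K\otimes_EU$ by $\Gamma(u)=1\otimes u+\omega\otimes f(u)$. Suppose that $\sum_{s=1}^3\alpha_s\Gamma(u_s)=0$, where $\alpha_1,\alpha_2,\alpha_3\in K$ are $\Fq$-independent. Let $W$ be the $E$-span of $u_1,u_2,u_3$. As before, it suffices to show that $W=0$. Since $\dim_E(W)<k$, we only need to prove that $f(W)=W$. The $E$-span of the $\alpha_s$ has dimension $3$ or $2$.

\textbf{Case 1:} The $\alpha_s$ form an $E$-basis of $K$. Comparing coefficients in this basis, we find that $W\subseteq f(W)$. Hence $f(W)=W$.

\textbf{Case 2:} The $\alpha_s$ span an $E$-hyperplane of $K$. All such hyperplanes are scalar multiples of each other, so we may assume that $\alpha_s=x_s+y_s\omega$ with $x,y\in E^3$. For $z\in E^3$, write $z\cdot u=\sum_sz_su_s$ and $\bar z=(z_1^q,z_2^q,z_3^q)$. Comparing the coefficients of $1,\omega,\omega^2$ gives
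$$x\cdot u=0,\qquad y\cdot u+f(\bar x\cdot u)=0,\qquad\bar y\cdot u=0.$$
The vectors $x,y,\bar x,\bar y$ span $E^3$. Indeed, their orthogonal complement is stable under conjugation, and it contains no non-zero vector of $\Fq^3$ because the $\alpha_s$ are $\Fq$-independent. It follows that $x$ and $\bar y$ are linearly independent, so $\dim_E(W)\leq1$. It also follows that $y\cdot u$ and $\bar x\cdot u$ span $W$. By the middle equation, these two vectors are both zero or both non-zero, and $f(W)=W$.
\end{proof}

\section{Open Problems}\label{sec:open}

For each pair $(q,m)$, Theorem~\ref{thm:main} leaves only finitely many values of $k$ undecided. The following questions remain.

\begin{enumerate}
\item Can $k_0$ in Theorem~\ref{thm:main} be chosen independently of $q$? For $t=h$, Theorems~\ref{thm:coprime} and~\ref{thm:divisible} show that $k\geq3m(h+1)^3$ suffices whenever $h+1$ or $m$ is prime.
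\item Corollary~\ref{cor:odd} does not cover odd $k<6m-3$. By Lemma~\ref{lem:padding}, a scattered subspace of dimension $(3m-1)/2$ in $\Fm^3$ would settle all of these cases. We do not know whether one exists for every odd $m$.
\item Can the hypothesis $k\geq3(h+1)^4$ in Theorem~\ref{thm:divisible} be replaced by $k>h$, as in Proposition~\ref{prop:six}?
\item Our proof of \eqref{eq:bound} needs $t<m$. It would be interesting to find the largest dimension of an $(h,t)$-evasive system for $t\geq m$ and large $k$.
\end{enumerate}

\end{document}
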